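# Exchanges of pieces of minimal complexity for ergodic translations of the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every ergodic translation of $\mathbb R^2/\mathbb Z^2$ is conjugate to an exchange of three bounded open pieces of complexity exactly $2n+1$. This answers a question of Bertazzon. In every dimension $d$, we obtain an exchange of complexity $dn+1$ for almost every translation, and we show that the complexity function associated with any ergodic translation equals $dn+1$.

**Résumé.** Toute translation ergodique de $\mathbb R^2/\mathbb Z^2$ est conjuguée à un échange de trois morceaux ouverts bornés de complexité $2n+1$. En dimension $d$, nous obtenons un échange de complexité $dn+1$ pour presque toute translation, et la fonction complexité associée à toute translation ergodique vaut $dn+1$.

## 1. Introduction

A translation of the torus can be represented by many exchanges of pieces, and the complexity of the coding depends on the choice. On the circle, two intervals give the complexity $n+1$. In the plane, the exchange of three rhombi has quadratic complexity [AMST], while Rauzy's fractal gives $2n+1$ for one particular translation [R].

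Bertazzon [B] proved that no exchange conjugate to an ergodic translation of the plane has complexity below $2n+1$. Bédaride and Bertazzon [BB] extended this bound to $dn+1$ in dimension $d$. Two questions are left open in [B]: is the bound sharp for every translation, and can a single exchange attain it for all $n$?

The best answer so far is due independently to Pytheas Fogg and Noûs [PN] and to Berthé, Steiner and Thuswaldner [BST]. They attain $2n+1$ for *almost every* translation of the plane, using the Cassaigne substitutions [CLL1]. These substitutions alone cannot give bounded pieces for every translation, since they produce unbalanced words for some parameters [CLL2]. For $d\ge3$, the value $dn+1$ was known, to our knowledge, only for special translations, such as those coming from Arnoux–Rauzy shifts.

We first answer both questions for *every* ergodic translation of the plane. We follow the Cassaigne algorithm as long as no frequency is small, and use other substitutions when one is. In a second part we treat arbitrary dimension, by alternating Rauzy induction with a strongly contracting substitution.

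## 2. Main results and notation

Let $T(x)=x+\alpha$ be a translation of $\mathbb R^d$. We call it *ergodic* if it induces an ergodic map of the torus, that is, if $1,\alpha_1,\dots,\alpha_d$ are rationally independent.

An *exchange of pieces* adapted to $T$ consists of disjoint measurable sets $D_1,\dots,D_m$ and vectors $n_i\in\mathbb Z^d$. Up to null sets, their union $D$ must be a fundamental domain of $\mathbb Z^d$, invariant under the map $R$ equal to $T-n_i$ on $D_i$. The exchange is *conjugate* to $T$ if the coding of orbits by the pieces is injective on a set of full measure. It is *regular* if its pieces are bounded open sets with null boundaries.

Let $p_R(n)$ be the number of words of length $n$ whose cylinder has positive measure. As in [B], $p^T(n)$ is the infimum of $p_R(n)$ over the exchanges conjugate to $T$. By [BB], every exchange adapted to an ergodic translation satisfies
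$$p_R(n)\ge dn+1\qquad(n\ge1).\tag{1}$$

Our main result is proved in Section 4.

**Theorem 2.1.** *Every ergodic translation of $\mathbb R^2$ is conjugate to a regular exchange $R$ of three pieces with $p_R(n)=2n+1$ for all $n$.*

The next two results are proved in Section 5.

**Theorem 2.2.** *Let $d\ge2$. Almost every translation of $\mathbb R^d$ is conjugate to a regular exchange $R$ of $d+1$ pieces with $p_R(n)=dn+1$ for all $n$.*

**Theorem 2.3.** *Let $d\ge 2$. For every ergodic translation $T$ of $\mathbb R^d$ and all $n$, we have $p^T(n)=dn+1$.*

We use the alphabet $\mathcal A=\{0,\dots,d\}$. A *weight vector* is a vector $\lambda\in\mathbb R^{\mathcal A}$ with positive, rationally independent coordinates, whose sum we denote by $S$. Reduce the $\alpha_i$ modulo $1$, sort them and take successive differences. After this change of coordinates in $\mathrm{GL}_d(\mathbb Z)$, we may assume that $\alpha=(\lambda_1,\dots,\lambda_d)$ for a weight vector with $S=1$.

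Every substitution $\sigma$ below has an incidence matrix $M_\sigma$ of determinant $\pm1$. It *applies* to $\lambda$ if $\lambda'=M_\sigma^{-1}\lambda$ is positive. Then $\lambda'$ is a weight vector, with sum $S'$. In a product $\sigma\tau$, the substitution $\tau$ is understood to apply to $\lambda'$.

## 3. Symbolic objects

### 3.1. Linked words

We control complexity with two trees on the alphabet. This idea comes from the description of dendric shifts by Gheeraert and Leroy [GL]. We use an elementary version for cyclic words.

Let $V$ be a cyclic word containing every letter. Position $i$ is the gap just before the letter $V_i$. A *chain* is a triple $(i,j,m)$, with $m\ge0$, such that $V_{i+t}=V_{j+t}$ for $0\le t<m$. Its *links* are the pairs $\{i+t,j+t\}$ for $0\le t\le m$. Its *left end* is $\{V_{i-1},V_{j-1}\}$ and its *right end* is $\{V_{i+m},V_{j+m}\}$. A *linked word* is a cyclic word equipped with $d$ chains whose links connect all positions.

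**Lemma 3.1.** *A linked word has at most $dn+1$ factors of length $n$. Positions followed by the same letter remain connected when the last link of each chain is deleted. The right ends form a tree on $\mathcal A$, and so do the left ends.*

*Proof.* Delete the last $n$ links of each chain, or all its links if it has fewer. At most $dn+1$ components remain, and all positions in a component are followed by the same word of length $n$. For $n=1$ the components must therefore be the $d+1$ letter classes, and the $d$ deleted links connect them. The argument for left ends is symmetric. ∎

The word $\sigma(V)$ is cut into blocks $\sigma(V_i)$, and each chain of $V$ has an image in it. By Lemma 3.1, these images connect the set $*$ of block boundaries. For $0<t<|\sigma(a)|$, they also connect the set $(a,t)$ of positions lying $t$ letters into a block $\sigma(a)$.

An image chain can be prolonged as long as its two sides read the same letter. To show that $\sigma(V)$ is linked, it thus suffices to find prolongations joining every set $(a,t)$ to $*$.

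Let $A_x$ be the Arnoux–Rauzy substitution $x\mapsto x$, $y\mapsto xy$ for $y\ne x$.

**Lemma 3.2.** *The following operations preserve linked words and their left tree.*

1. *The substitution $A_x$, which also preserves the right tree.*
2. *The substitution $(c\mapsto b^Kc)\circ A_x$, where $\{b,c\}$ is a right end, $x\ne b$, $K\ge1$, and $K=1$ unless $x=c$. In the right tree it contracts the edge $\{b,c\}$ onto $b$. It then attaches $c$ as a leaf, to $b$ if $x=c$ and to $x$ otherwise.*

*Products of these operations turn any right tree into any other. Every pair of trees occurs for some linked word.*

*Proof.* For 1, prolong each chain by the letter $x$ on the right. An end $\{y,y'\}$ joins $(y,1)$ to $(y',1)$, and an end $\{x,y\}$ joins $(y,1)$ to $*$. The right tree is connected, and no end changes.

For 2, note that after $A_x$ every $b$ is followed by $x$. Prolong the chain with right end $\{b,c\}$ by $b^K$. This joins $(c,1)$ to $*$ and, when $x=c$, each $(c,t)$ to $(c,t-1)$. The new end is $\{b,c\}$ if $x=c$, and $\{x,c\}$ otherwise. Every other right end $\{c,y\}$ becomes $\{b,y\}$.

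Operation 2 can reattach any vertex as a leaf to any other vertex, and keeps the edges that avoid the first one. To reach a given tree, root it and attach its vertices to their parents, treating parents first. Finally, the cyclic word $01\cdots d$ is linked by chains with $m=0$, and the mirror operations act on the left tree alone. ∎

### 3.2. Area and cost

An element $g$ of the free group on $\mathcal A$ traces a path from $0$ in the cubical complex of $\mathbb Z^{\mathcal A}$. Let $\langle g\rangle$ be its $1$-chain and $\vec g$ its endpoint. Let $\kappa(g,h)$ be the least $\ell^1$-norm of an integral $2$-chain with boundary $\langle ghg^{-1}h^{-1}\rangle$.

The commutator identities show that $\kappa$ is symmetric and invariant under simultaneous conjugation. They also give $\kappa(g,g)=0$ and
$$\kappa(g^{-1},h)=\kappa(gh,h)=\kappa(hg,h)=\kappa(g,h),\qquad \kappa(gg',h)\le\kappa(g,h)+\kappa(g',h).$$

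Put $\operatorname{area}(\sigma)=\max_{a,b}\kappa(\sigma(a),\sigma(b))$. Comparing $\sigma(ab)$ with $\sigma(ba)$ is the idea of the balanced pair algorithm [SS], and letting $\sigma$ act on squares follows [SAI].

Let $|z|$ be the sum of the coordinates of $z$, its *height*. Put $u(z)=z-|z|\lambda/S$, and write $u(g)$ for $u(\vec g)$. If $\sigma$ applies to $\lambda$, its *ratio* and *cost* are
$$\rho(\sigma)=\operatorname{area}(\sigma)\,\frac{S'}{S},\qquad \operatorname{cost}(\sigma)=\max\{\|u(p)\|_1: p\text{ is a prefix of some }\sigma(a)\}.$$
Clearly $\rho(\sigma)\le\operatorname{area}(\sigma)/\min_a|\sigma(a)|$ and $\operatorname{cost}(\sigma)\le2\max_a|\sigma(a)|$.

**Lemma 3.3.** *We have $\|u(\sigma(a))\|_1\le2\rho(\sigma)$ for every letter $a$. Moreover, area and ratio are submultiplicative, and*
$$\operatorname{cost}(\sigma\tau)\le\operatorname{cost}(\sigma)+2\rho(\sigma)\operatorname{cost}(\tau).$$

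*Proof.* By Stokes' formula, the absolute values of the $2\times2$ minors of $(\vec g,\vec h)$ add up to at most $\kappa(g,h)$. Let $w_a$ be the columns of $M_\sigma$. Then
$$S\,u(w_a)=\sum_b\lambda'_b\,(|w_b|w_a-|w_a|w_b),$$
which gives the first inequality.

The substitution $\sigma$ acts linearly on $1$-chains. It sends the boundary of a unit square to the boundary of a $2$-chain of norm at most $\operatorname{area}(\sigma)$. This gives submultiplicativity.

Finally, a prefix of $\sigma\tau(a)$ has the form $\sigma(p)q$, with $p$ a prefix of $\tau(a)$ and $q$ a prefix of a block. We have $u(\sigma(p))=\sum_b u'(p)_b\,u(w_b)$, where $u'$ is the projection associated with $\lambda'$. ∎

### 3.3. From substitutions to exchanges

Take $S=1$. Let $\Pi$ be the hyperplane of height $0$ and $\Gamma=\Pi\cap\mathbb Z^{\mathcal A}$, and give $\Pi/\Gamma$ measure $1$. A *staircase* is a bi-infinite lattice path whose steps are basis vectors $e_a$. Its *central edge* is its unique edge starting at height $0$.

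**Lemma 3.4.** *Suppose that a staircase $\Lambda(x)$ is assigned measurably to almost every $x\in\Pi$. Assume that it stays at uniformly bounded distance from $x+\mathbb R\lambda$, and that $\Lambda(x+u(z))=\Lambda(x)+z$ for $z\in\mathbb Z^{\mathcal A}$. Let $D_a$ be the set of $x$ whose central edge goes from $0$ to $e_a$. These sets form an exchange conjugate to $T$, and the coding of $x$ is the sequence of steps of $\Lambda(x)$ from $0$.*

*Proof.* By equivariance, $D=\bigcup D_a$ is a fundamental domain of $\Gamma$, and it is bounded. For $x\in D_a$, the point $R(x)=x+\lambda-e_a$ has staircase $\Lambda(x)-e_a$, so it lies in $D$. Deleting coordinate $0$ turns $R$ into an exchange adapted to $T$.

If $x$ and $y$ have the same coding, then $R^kx-R^ky=x-y$ for all $k$. On a set of full measure, the Birkhoff averages of the orbit converge to the barycentre of $D$. For $x,y$ in this set we get $x=y$. ∎

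A substitution $\sigma$ acts on staircases: the edge from $z$ to $z+e_a$ is replaced by the path from $M_\sigma z$ spelling $\sigma(a)$. Suppose that $\sigma$ applies to $\lambda$. For almost every $x$, the integer part of $M_\sigma^{-1}(x+t\lambda)$, for $t\in\mathbb R$, traces a staircase $G_\sigma(x)$. The family $\sigma G_\sigma(x)$ satisfies the hypotheses of Lemma 3.4.

We will also use that $u(M_\sigma[0,1]^{\mathcal A})$ has measure $S'$. Indeed, it is a union of parallelepipeds of measures $\lambda'_a$.

**Proposition 3.5.** *Let $\sigma_0,\sigma_1,\dots$ apply successively to $\lambda$, with $\rho(\sigma_n)\le1/2$ and $\operatorname{cost}(\sigma_n)\le e^{o(n)}$. Suppose that every product $\sigma_0\cdots\sigma_{n-1}$ sends some linked word to a linked word. Then $T$ is conjugate to a regular exchange of $d+1$ pieces of complexity $dn+1$.*

*Proof.* Write $\sigma_{[n,m)}=\sigma_n\cdots\sigma_{m-1}$. Let $M_n$, $S_n$ and $G_n$ be the matrix, the final total weight and the staircases associated with $\sigma_{[0,n)}$. Put $\Lambda_n=\sigma_{[0,n)}G_n$.

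We say that a set is *$r$-near $x$ at level $n$* if it lies within sup-distance $r$ of the line $M_n^{-1}(x+\mathbb R\lambda)$. By Lemma 3.3,
$$C_n=\sup_{m\ge n}\operatorname{cost}(\sigma_{[n,m)})\le e^{o(n)}.$$
For $m\ge n$, the vertices of $\sigma_{[n,m)}G_m(x)$ are $r_n$-near $x$ at level $n$, where $r_n=(d+2)C_n+1$.

**Convergence of the staircases.** Consider two staircases whose vertices are $(r_n+1)$-near $x$ at level $n$. Their vertices of equal height are at distance $O(r_n)$. Join each such pair by a path in its bounding box, and fill the resulting small loops. This writes the difference of the staircases as the boundary of a locally finite sum of unit squares. These squares are $Kr_n$-near $x$, with $K$ depending only on $d$.

Call a square *active* if the image of its boundary under $\sigma_{[0,n)}$, as a $1$-chain, contains an edge starting at height $0$. Let $B_n$ be the set of $x$ such that some active square is $Kr_n$-near $x$ at level $n$. If $x\notin B_n$, the images of our two staircases have the same central edge.

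The image of the boundary of a square has at most $4\operatorname{area}(\sigma_{[0,n)})$ edges. So there are $O(\operatorname{area}(\sigma_{[0,n)}))$ active squares modulo $M_n^{-1}\Gamma$. Each contributes to $B_n$ a compact set of measure $O(r_n^dS_n)$. Hence $B_n$ is closed, and its measure in $\Pi/\Gamma$ is
$$O\big(r_n^d\,\rho(\sigma_{[0,n)})\big)\le e^{o(n)}2^{-n}\longrightarrow0 .$$

The set $U=\Pi\setminus\bigcap_nB_n$ is therefore open and of full measure. Near each point of $U$, the central edge of $\Lambda_m(x')$ depends neither on $x'$ nor on $m$, for $m$ large. By equivariance, $\Lambda_m(x)$ converges for almost every $x$ to a staircase $\Lambda(x)$, whose vertices are $r_0$-near $x$ at level $0$.

Lemma 3.4 applies. The limiting central edge is locally constant on $U$, so the pieces can be taken open, with boundaries in the null set $\Pi\setminus U$.

**Complexity.** Fix $k$. The set of $x$ for which $\Lambda_m(x)$ has a block boundary at one of the heights $1,\dots,k$ has measure at most $kS_m$. Since areas of substitutions are at least $1$, we have $S_m\le2^{-m}$.

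So every word of length $k$ with a cylinder of positive measure occurs inside a block $\sigma_{[0,m)}(a)$, for all large $m$. For $m$ large, all these words are therefore factors of one linked word. Lemma 3.1 gives $p_R(k)\le dk+1$, and (1) gives equality. ∎

## 4. Proof of Theorem 2.1

Here the letters are renamed $1,2,3$. We call $2$ the *middle* letter, and $1,3$ the *outer* letters. Let $\mathcal C$ be the class of linked words having $\{1,2\}$ as a right end and $\{2,3\}$ as a left end. It is nonempty by Lemma 3.2. It is invariant under the symmetry that reverses words and exchanges $1$ and $3$.

A *move* is a substitution that preserves $\mathcal C$ and applies to the current weights. Each $A_x$ preserves $\mathcal C$. So do the Cassaigne substitutions
$$s_1:(1,2,3)\mapsto(1,13,2),\qquad s_2:(1,2,3)\mapsto(2,13,3).$$
Indeed, for $s_1$ the chain with right end $\{1,2\}$ joins $(2,1)$ to $*$. The other right end becomes $\{1,2\}$, and the left end $\{2,3\}$ is preserved. The case of $s_2$ is symmetric.

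The *Cassaigne step* is $s_1$ if $\lambda_1>\lambda_3$, with new weights $(\lambda_1-\lambda_3,\lambda_3,\lambda_2)$. Otherwise it is $s_2$, with new weights $(\lambda_2,\lambda_1,\lambda_3-\lambda_1)$.

The theorem will follow from two propositions.

**Proposition 4.1.** *Let $\sigma$ be the product of the first $n$ Cassaigne steps. Then*
$$\rho(\sigma)\le 54\,\theta\,\frac{S'}{S'-\max\lambda'},\qquad \theta\le1 .$$
*For each $\delta>0$, the number $\theta$ tends to $0$ as $n\to\infty$, uniformly over the orbits along which every weight is at least $\delta$ times the total.*

**Proposition 4.2.** *For every $\varepsilon>0$ there are $\delta>0$ and $C$ such that, whenever $\min\lambda<\delta S$, some move has ratio at most $\varepsilon$ and cost at most $C$.*

### 4.1. Proof of Proposition 4.1

**The area is controlled by the inverse.** We claim that every automorphism $\psi$ of the free group of rank three satisfies
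$$\operatorname{area}(\psi)\le\sum_a|\psi^{-1}(a)|.\tag{2}$$

The $1$-chains form a free module of rank three over $\mathbb Z[\mathbb Z^3]$, and the $2$-chains form its exterior square. The chain $\langle g\rangle\wedge\langle h\rangle$ has boundary $\langle ghg^{-1}h^{-1}\rangle$. So the area is at most the sum of the $\ell^1$-norms of the $2\times2$ minors of the matrix $J$ with columns $\langle\psi(a)\rangle$.

Since $a=\psi(\psi^{-1}(a))$, the chain $\langle a\rangle$ is a sum of $|\psi^{-1}(a)|$ signed translates of these columns. Thus $J$ is invertible, and the entries of $J^{-1}$ have total norm at most $\sum_a|\psi^{-1}(a)|$. The determinant of $J$ is a unit, hence a signed monomial, and Cramer's rule gives (2).

**A recursion for lengths.** Let $\|g\|$ be the cyclically reduced length. We use two standard facts about axes in the Cayley tree [CM]. If the axes of $g$ and $h$ meet, then $\|gh\|\le\|g\|+\|h\|$. If they are at distance $t>0$, then $\|gh\|=\|g^{-1}h\|=\|g\|+\|h\|+2t$. In both cases,
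$$\|gh\|\le\max(\|g\|+\|h\|,\ \|g^{-1}h\|).$$

With bars denoting inverses, put $x=\bar12$, $y=2\bar3$, $p=\bar13$ and $r=\bar12\bar3$. We have
$$s_1^{-1}:(1,2,3)\mapsto(1,3,x),\qquad s_2^{-1}:(1,2,3)\mapsto(y,1,3).$$
For an automorphism $\tau$, let $\ell_g=\|\tau^{-1}(g)\|$. Replacing $\tau$ by $s_i\tau$ replaces $(\ell_1,\ell_2,\ell_3,\ell_x,\ell_y,\ell_p,\ell_r)$ by a vector which is at most
$$\begin{aligned}
&(\ell_1,\ \ell_3,\ \ell_x,\ \ell_p,\ \ell_r,\ \max(\ell_1+\ell_x,\ell_2),\ \ell_y)&&\text{for }s_1,\\
&(\ell_y,\ \ell_1,\ \ell_3,\ \ell_r,\ \ell_p,\ \max(\ell_3+\ell_y,\ell_2),\ \ell_x)&&\text{for }s_2.
\end{aligned}$$
Only the coordinate $p$ uses the inequality above. The other coordinates are identities up to conjugation and inversion.

These two rules are monotone and homogeneous. Put
$$F(\mu)=(\mu_2+\mu_3,\ \mu_1+\mu_3,\ \mu_1+\mu_2,\ |\mu|,\ |\mu|,\ |\mu|+\mu_2,\ |\mu|).$$
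For positive $\mu$, direct substitution shows that the rule for $s_i$ sends $F(\mu)$ to a vector at most $F(M_{s_i}\mu)$. The inequality is strict in the coordinates $2,y,r$ for $s_1$, and in $2,x,r$ for $s_2$. In each maximum, the second term is strictly smaller than the bound.

Let $\theta\le1$ be the least number such that the rules of $\sigma$ send $F(\lambda')$ to a vector at most $\theta F(\lambda)$. Put $m=S'-\max\lambda'$. For $\tau=\mathrm{id}$, the seven lengths are at most $(3/m)F(\lambda')$. For $\tau=\sigma$ they are therefore at most $L=6\theta S/m$.

The axes of the three elements $\sigma^{-1}(a)$ are pairwise within distance $L/2$. By Helly's property for subtrees, some vertex is within distance $L$ of all three, so each element moves it by at most $3L$. Composing $\sigma$ with an inner automorphism does not change its area. Hence (2) gives $\operatorname{area}(\sigma)\le9L$, which is the stated inequality.

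**Decay of $\theta$.** Follow the strict inequalities through a factor $s_1s_2^{2j+1}s_1$, from right to left. After the first $s_1$, the coordinate $y$ is strict. After each $s_2$, the coordinates $2,x,r$ are strict, and so are alternately the pair $1,p$ and the coordinate $y$. After the odd run, $1,2,x,p,r$ are strict. The last $s_1$ makes all seven strict. The same holds for $s_2s_1^{2j+1}s_2$.

Suppose that all weights stay at least $\delta$ times the total. Each step multiplies the total by at most $1-\delta$, while $s_1^2$ and $s_2^2$ preserve the middle weight. So a stretch made of these squares has length bounded in terms of $\delta$.

Consequently every window of some length $N(\delta)$ contains a factor of one of the two forms above. By compactness, each such factor improves the bound by a multiplicative constant smaller than $1$ that depends only on $\delta$. ∎

### 4.2. Proof of Proposition 4.2

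After a move $\sigma$, we identify the new letters with the words $\sigma(a)$, and we continue to compute $\kappa$ in the original free group. For the current letters and weights, put $\rho=S\max\kappa$. If the original total weight is $1$, this is the ratio of the move performed so far.

Each move in the next three lemmas has ratio $O(1)$ relative to its own starting point. This follows from its estimate for $\kappa$, taken with $\kappa=1$ on the starting letters. By Lemma 3.3, composing a bounded number of these moves adds their costs, up to a constant factor.

**Lemma 4.3.** *Let the letters be $P,E,E'$ and put $t=\lambda_E+\lambda_{E'}$. There is a move of cost $O(1)$ after which*
$$\rho=O\big(t\,(\kappa(P,E)+\kappa(P,E')+\kappa(E,E'))+\lambda_P\,\kappa(P,E'E^{-1})\big).$$

*Proof.* Use $A_P^k$ with $k=\lfloor\lambda_P/t\rfloor$. The cost is bounded because $\|u(P)\|_1=2t/S$, and the new total weight is below $2t$. The values of $\kappa$ involving $P$ are unchanged. With $\gamma=E'E^{-1}$, the remaining one is
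$$\kappa(P^kE',P^kE)=\kappa(\gamma,EP^k)\le\kappa(E,E')+k\,\kappa(P,\gamma).\qquad∎$$

**Lemma 4.4.** *Let $L$ be any letter and $H,H'$ the other two. There is a move of cost $O(1+\min(\lambda_H,\lambda_{H'})/\lambda_L)$ after which*
$$\rho=O\big(S\,\kappa(H,H')+\lambda_L\,\kappa(H,L)+\lambda_L\,\kappa(H',L)\big).$$

*Proof.* **First case: $L$ is the middle letter or the lighter outer letter.** Name the other letters so that $H>H'$ as elements of $\{1,2,3\}$. Write $\lambda_H/\lambda_L=a+\xi$ and $\lambda_{H'}/\lambda_L=b+\eta$, with $a,b$ integers and $0<\xi,\eta<1$. Put
$$W_{ij}=H^{a+i}H'^{\,b+j}L .$$
The new letters are $W_{10}$, $W_{01}$ and a word $Z$.

- If $\xi+\eta<1$, take $Z=W_{00}$. The weights are $\lambda_L(\xi,\eta,1-\xi-\eta)$.
- Otherwise take $Z=W_{11}$. The weights are $\lambda_L(1-\eta,1-\xi,\xi+\eta-1)$.

Among $W_{10}$ and $W_{01}$, let $X$ have the same exponent of $H$ as $Z$, and let $Y$ have the same exponent of $H'$. The *return to $L$* is the substitution $(1,2,3)\mapsto(X,Z,Y)$. It is unimodular.

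We check that it preserves $\mathcal C$. Prolong the chains along the common prefixes and suffixes of the three words. For each $t\le a$, the positions $t$ letters into a block are then all connected. One of $Z,Y$ is $H$ followed by the other, so the chain with left end $\{Z,Y\}$ joins offset $t$ in the shorter word to offset $t+1$ in the longer. By induction, all positions up to the end of the run of $H$ are joined to $*$. For $X$, this uses the chain with right end $\{Z,X\}$.

Likewise, for each $t\le b+1$, the positions $t$ letters before the end of a block are all connected. The chain with right end $\{Z,X\}$ joins this position in the shorter word to the position $t+1$ letters before the end of the longer. For $t=b+1$ we are at the end of the run of $H$, which is joined to $*$. Descending induction on $t$ shows that the image word is linked.

The image has $\{H',L\}$ as a right end and $\{H,L\}$ as a left end. Its other right end is $\{H,H'\}$ if $b\ge1$, and its other left end is $\{H,H'\}$ if $a\ge1$. When $L=1$ we have $H=3$, so $a\ge1$. When $L=3$ we have $H'=1$, so $b\ge1$. Thus the image is in $\mathcal C$ for each of $L=1,2,3$.

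The new total weight is $\lambda_L$, and
$$\begin{aligned}
\kappa(Z,Y)&\le(b+1)\kappa(H,H')+\kappa(H,L),\\
\kappa(Z,X)&\le(a+1)\kappa(H,H')+\kappa(H',L),\\
\kappa(X,Y)&\le\kappa(X,Z)+\kappa(X,H).
\end{aligned}$$
This gives the bound on $\rho$. The bound on the cost follows from $\|u(H)\|_1=2(\lambda_{H'}+\lambda_L)/S$ and the analogous formula for $H'$.

**Second case: $L$ is the heavier outer letter.** By symmetry, take $L=3$. The Cassaigne step gives the letters $2,13,3$. Apply Lemma 4.3 with $P=2$, $E=3$ and $E'=13$, so that $t=\lambda_L$ and $E'E^{-1}=1$. ∎

**Lemma 4.5.** *Let $G\ge2$ and $K=\max\kappa$, and suppose that $\lambda_H,\lambda_{H'}\ge(G+1)\lambda_L$. There is a move of cost $O(1)$ leading to letters $P,Q,L'$ such that*
$$\lambda_{L'}=\lambda_L,\qquad\lambda_Q\le G\lambda_L,\qquad(G-1)\lambda_L\le\lambda_P\le\min(\lambda_H,\lambda_{H'}).$$
*Moreover $\kappa(P,Q)=\kappa(H,H')$, and the other two values of $\kappa$ are $O(KS/\lambda_P)$. After a further move of cost $O(G)$,*
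$$\rho=O\big(\lambda_P\,\kappa(H,H')+KS/G\big).\tag{3}$$

*Proof.* If $L$ is an outer letter, one Cassaigne step replaces it by a middle letter of the same weight and keeps the words $H,H'$. We may thus assume that $L$ is the middle letter, with $\lambda_H,\lambda_{H'}\ge G\lambda_L$.

While the outer weights differ by more than $G\lambda_L$, apply $A_x$ with $x$ the heavier outer letter. The outer weights remain above $(G-1)\lambda_L$, and the process stops because the total decreases by at least $\lambda_L$ each time. Call the resulting letters $H_*$, $H'_*$ and $L'=UL$.

One Cassaigne step now gives the product $P$ of the outer letters, the heavier outer letter $Q$, and $L'$. The claims about weights follow, and the final total is at most $4\lambda_P$.

By induction, $\kappa(H_*,H'_*)=\kappa(H,H')$ and $H_*H'_*=UHH'$. The lengths of $H_*$ and $H'_*$ in the letters $H,H'$ are at most $S/\lambda_P$. Writing $L'=H_*H'_*(HH')^{-1}L$, we obtain the bound $O(KS/\lambda_P)$. In particular the move has ratio $O(1)$.

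The words $H_*$, $H'_*$ and $U$ are factors of a Sturmian word in $H,H'$, so they are balanced. Hence each of their prefixes lies within $O(1)$ of the segment from $0$ to the endpoint of the word. Lemma 3.3 then bounds the cost.

Finally, Lemma 4.4 applied to $L'$ gives (3). ∎

*Proof of Proposition 4.2.* Consider a sequence of weight vectors with $S=1$ and $\min\lambda\to0$. It suffices to find, for every $\varepsilon>0$, a subsequence admitting moves of bounded cost and ratio at most $\varepsilon$. Indeed, a failure of the proposition would provide a sequence with no such subsequence.

We pass to subsequences freely. From now on, $O(1)$ and $o(1)$ refer to the sequence.

**Step 1: reduction to two comparable small weights.** Suppose that the quotient of the second smallest weight by the smallest tends to infinity. Apply Lemma 4.5, with $G$ large and fixed. If $\lambda_P\to0$, then (3) concludes. This is always the case when the second smallest weight tends to $0$.

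Otherwise $\lambda_P$ is bounded below. After the first move of Lemma 4.5, which has bounded ratio and cost, two weights tend to $0$. We restart from there with a smaller $\varepsilon$.

The only case left is that of one letter $P$ of weight tending to $1$ and two letters with comparable small weights.

**Step 2: two letters that almost commute.** Apply the return to the lightest letter $L$, at bounded cost. Each new word contains $O(1)$ letters other than $P$. Two of these words, $E$ and $E'$, differ by the insertion of one $P$. Call the third word $F$.

The element $\gamma=E'E^{-1}$ is conjugate to $P$ by a word of bounded length. So $\kappa(\gamma,E)$ and $\kappa(\gamma,F)$ are $O(1)$, whereas $\max\kappa=O(1/\lambda_L)$. Divide the weights by $\lambda_L$ and multiply $\kappa$ by $\lambda_L$, which leaves $\rho$ unchanged. Now $S=1$ and, for some constant $K_0$,
$$\kappa(E,F)\le K_0+o(1),\qquad\kappa(\gamma,E)+\kappa(\gamma,F)=o(1).\tag{4}$$

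**Step 3: the Euclidean algorithm modulo $\gamma$.** Put $x=\lambda_F$ and $y=\lambda_E+\lambda_{E'}$. As long as both are bounded below, perform the following move.

- If $F$ is the middle letter or the lighter outer letter, apply the return to $F$. The new $F$ is $Z$, and the new $E,E'$ are $X,Y$.
- Otherwise, by symmetry, the letters are $(1,2,3)=(F,E,E')$, up to exchanging the names $E$ and $E'$. Two Cassaigne steps give $(F,FE,FE')$ or $(FE',FE,E)$. The new $E,E'$ are the two words of length two.

The exponents are bounded, so along a subsequence the move is a fixed substitution.

Pass to the quotient of the free group in which $\gamma$ is central. There the new $E$ and $E'$ still differ by $\gamma^{\pm1}$. Modulo $\gamma$, the new pair $\{E,F\}$ is $\{E^nF,E^{n+1}F\}$, $\{F,FE\}$ or $\{FE,E\}$, or a mirror image of one of these. Its commutator is therefore conjugate to the old commutator or to its inverse.

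A fixed word that is trivial in this quotient is a product of boundedly many conjugates of $[\gamma,E]^{\pm1}$ and $[\gamma,F]^{\pm1}$. Its area is thus $o(1)$. Hence (4) persists, with the same $K_0$, after any fixed number of these moves.

Each move performs at least one subtraction of the Euclidean algorithm on the unordered pair $\{x,y\}$. Consider the limits of $x$ and $y$. After finitely many moves, either their sum is below $\varepsilon/(2K_0)$ or one of them is zero. In the first case (4) gives $\rho\le\varepsilon$ eventually.

If $y\to0$, Lemma 4.3 with $P=F$ gives $\rho=o(1)$.

If $x\to0$, note that $\kappa(E,E')=\kappa(\gamma,E)=o(1)$. When $\min(\lambda_E,\lambda_{E'})=O(x)$, Lemma 4.4 with $L=F$ gives $\rho=o(1)$ at bounded cost. Otherwise (3) gives $\rho=o(1)+O(1/G)$ at cost $O(G)$, and we take $G$ large and fixed. ∎

### 4.3. End of the proof

Fix $\delta>0$, and suppose that a Cassaigne orbit first satisfies $\min\lambda<\delta S$ at a time $n\ge1$. We claim that the product of the first $n$ steps has ratio at most an absolute constant $C_0\ge1$. This is clear for $n=1$, so let $n\ge2$.

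Let $w>l$ be the outer weights and $m$ the middle weight at time $n-1$. The smallest weight at time $n$ must be the new one, $w-l$, so $w\le2l$. If $m\le w+l$, then $S-\max\lambda\ge S/3$ at time $n-1$. Otherwise the weights at time $n-2$ are $m+w,l,m$ or $m+l,w,m$, in some order, and the same inequality holds at that time. Proposition 4.1 bounds the ratio up to that time, and at most two steps remain. This proves the claim.

Take $\delta$ and $C$ from Proposition 4.2 for $\varepsilon=1/(2C_0)$. By Proposition 4.1, there is $N$ such that $N$ Cassaigne steps have ratio at most $1/2$ whenever no weight falls below $\delta S$ at times $0,\dots,N$. If some weight does, stop at the first such time and apply Proposition 4.2.

So every weight vector admits a move of ratio at most $1/2$ and cost at most $2^{N+1}+2C_0C$. Iterating, we obtain a sequence to which Proposition 3.5 applies. This proves Theorem 2.1. ∎

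## 5. Proof of Theorems 2.2 and 2.3

We recall Rauzy induction. An irreducible permutation $\pi$ is a pair of orders on $\mathcal A$, called top and bottom. With weights $\lambda$, it defines an interval exchange. Let $a$ and $b$ be the last top and bottom letters.

- If $\lambda_a>\lambda_b$, the substitution is $b\mapsto ba$, and $b$ is moved just after $a$ in the bottom order.
- If $\lambda_b>\lambda_a$, the substitution is $a\mapsto ba$, and $a$ is moved just after $b$ in the top order.

For a path $\omega$ of such steps, the product $\sigma_\omega$ lists the first-return itineraries to an interval $J=[0,\ell)$.

We start from the permutation $\pi_0$ with top order $0,1,\dots,d$ and bottom order $d,0,\dots,d-1$. Its interval exchanges are rotations of a circle.

Let $\mathcal K(\pi)$ be the class of linked words whose right tree is the path given by the top order, whose left tree is the path given by the bottom order, and which satisfy two conditions.

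- **(L)** At the left end joining $a$ to its bottom successor, that occurrence of $a$ is preceded by $b$.
- **(R)** At the right end joining $b$ to its top successor, that occurrence of $b$ is followed by $a$.

**Lemma 5.1.** *The substitution of a step $\pi\to\pi'$ maps $\mathcal K(\pi')$ into $\mathcal K(\pi)$. For a step $a\mapsto ba$, condition (L) is not needed for the initial word.*

*Proof.* Consider a step $b\mapsto ba$, and let $c$ precede $b$ in the bottom order of $\pi$. Prolong the chain with left end $\{a,b\}$ by the letter $a$. This joins $(b,1)$ to $*$.

By (L), the new end is $\{c,b\}$. Indeed, the preceding block is $c$ if $c\ne a$, and is $ba$ if $c=a$. The other left end containing $b$, if there is one, now contains $a$ instead. The right ends are unchanged. We thus get the two trees of $\pi$.

The occurrence of $a$ concerned by (L) lies in a block $ba$, and every $b$ is followed by $a$. So (L) and (R) hold. We did not use (R) for the initial word. The other step is the mirror image. ∎

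The next lemma is a variant of the Denjoy–Koksma inequality.

**Lemma 5.2.** *Let $\gamma_0$ be a loop at $\pi_0$ with positive matrix. There is $C_1$ such that $\rho(\sigma_\omega)\le C_1$ for every path $\omega$ from $\pi_0$ that ends with $\gamma_0$.*

*Proof.* Let $h$ and $h'$ be the least and greatest return times to $J$. The quotient $h'/h$ is bounded in terms of $\gamma_0$.

The itineraries of two points of $J$ can differ at time $i$ only if the $i$-th image of $J$ contains one of the $d+1$ endpoints. For a given endpoint, such times are at least $h$ apart. So itineraries of length at most $2h'$ differ in $O(1)$ places.

It follows that $\sigma_\omega(bc)$ and $\sigma_\omega(cb)$ differ in $O(1)$ places, for any letters $b,c$. They have the same letter counts, so $O(h')$ adjacent transpositions turn one into the other. Hence the area is $O(h')$ and the ratio is $O(h'/h)$. ∎

**Lemma 5.3.** *The class $\mathcal K(\pi_0)$ is nonempty. For every $\varepsilon>0$, some substitution $\Phi$ preserves it and satisfies $\operatorname{area}(\Phi)\le\varepsilon\min_a|\Phi(a)|$.*

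*Proof.* Read indices modulo $d+1$. Define
$$\tau_i:\quad i\mapsto i,\qquad i+1\mapsto i^{K+1}(i+1),\qquad y\mapsto iy\ \text{ for the other letters}.$$
These are modelled on $\beta$-substitutions with a dominant first digit. Put $\tau=\tau_0\cdots\tau_{2d-1}$.

By Lemma 3.2, the substitution $(i+1\mapsto i^K(i+1))\circ A_{i+1}$ turns the right tree from the star centred at $i+1$ into the star centred at $i$. Regrouping factors, we see that $\tau A_{2d}$ turns the star at $2d$ into the star at $0$. The left tree is unchanged.

Lemma 3.2 provides substitutions, independent of $K$, passing from the top path of $\pi_0$ to the star at $2d$, and from the star at $0$ back to that path. Applying $A_d$ next ensures (R). The step $d\mapsto(d-1)d$ is a loop at $\pi_0$, and by Lemma 5.1 it then produces a word of $\mathcal K(\pi_0)$.

We obtain $\Phi=\varphi\tau\varphi'$, with $\varphi,\varphi'$ independent of $K$. It sends every linked word with the trees of $\pi_0$ into $\mathcal K(\pi_0)$. This class is therefore nonempty.

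When $\tau_i$ is performed, each new value of $\kappa$ is at most three times the old maximum, with one type of exception. For $y\notin\{i,i+1\}$, the pair $\{i+1,y\}$ receives in addition $K+1$ times the old value for $\{i,y\}$.

To collect a factor $K$ at each of $d$ consecutive steps, the letter $y$ would have to avoid all $d+1$ letters. So $d$ consecutive steps have area $O(K^{d-1})$, and $\operatorname{area}(\tau)=O(K^{2d-2})$. Every word $\tau(a)$ has length at least $K^{2d-1}$. Taking $K$ large proves the lemma. ∎

Let $\Delta$ be the open simplex, on which matrices act projectively, and let $\Delta_\omega=M_{\sigma_\omega}\Delta$. We use the following consequence of the recurrence estimates of Avila, Gouëzel and Yoccoz [AGY], which strengthen Zorich's integrability theorem [Z].

> For every loop $\gamma$ at $\pi_0$, the Rauzy path of almost every $\lambda\in\Delta$ contains $\gamma$. If $M(\lambda)$ is the matrix of its shortest initial segment ending with $\gamma$, then $\log\|M(\lambda)\|$ is Lebesgue integrable.

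*Proof of Theorem 2.2.* Fix $\gamma_0$ and $C_1$ as in Lemma 5.2. Take $\Phi$ from Lemma 5.3 with $\varepsilon=1/(2C_1)$.

Almost every Rauzy path contains $\gamma_0$ infinitely often, so its cylinders shrink to a point. We can therefore choose a loop $\gamma_1$ at $\pi_0$ with $\overline{\Delta_{\gamma_1}}\subset M_\Phi\Delta$. The simplex $\Omega=M_\Phi^{-1}\Delta_{\gamma_1}$ has compact closure in $\Delta$.

Cut the Rauzy path of $\lambda$ into successive shortest segments $\omega_1,\omega_2,\dots$ ending with $\gamma_0\gamma_1$. The projective map of a matrix $M$ has Jacobian proportional to $|M\lambda|^{-d-1}$, and the matrices of $\omega_1\cdots\omega_j$ have uniformly comparable columns. Hence the law of $\omega_{j+1}$, given the preceding segments, is at most a constant times the law of $\omega_1$. By Birkhoff's contraction of positive matrices, $\Delta_{\omega_1\cdots\omega_j}$ has diameter $O(\vartheta^j)$ for some $\vartheta<1$.

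For $\lambda\in\Omega$, let $k\ge1$ be least such that $\Delta_{\omega_1\cdots\omega_k}\subset\Omega$. Write $\omega_1\cdots\omega_k=\omega'\gamma_1$, and put
$$\sigma=\sigma_{\omega'}\Phi .$$
This substitution applies to $\lambda$, preserves $\mathcal K(\pi_0)$ and has ratio at most $1/2$. The map $M_\sigma^{-1}$ sends the cylinder $\Delta_{\omega'\gamma_1}$ onto the whole of $\Omega$.

If $k>j\ge1$, then $\Delta_{\omega_1\cdots\omega_j}$ meets $\partial\Omega$. This event depends only on the first $j$ segments and has probability $O(\vartheta^j)$. Summing over $j$ and using the integrability statement, we find that $\log\|M_\sigma\|$ is integrable on $\Omega$.

Iterate this construction to obtain $\sigma_0,\sigma_1,\dots$. If the initial vector is not in $\Omega$, take $k=1$ at the first stage, which brings it into $\Omega$.

All subsequent branches are onto $\Omega$. They have uniformly bounded distortion, since their matrices are nonnegative and $\overline\Omega$ is compact in $\Delta$. For $n\ge1$, the law of $\sigma_n$ is thus at most a constant times the law of $\sigma$ on $\Omega$.

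By the Borel–Cantelli lemma, $\log\|M_{\sigma_n}\|=o(n)$ almost surely. Hence $\operatorname{cost}(\sigma_n)\le e^{o(n)}$, and Proposition 3.5 applies. ∎

*Proof of Theorem 2.3.* Fix $n$. The interval exchange with data $(\pi_0,\lambda)$ is an irrational rotation. Its cylinders are intervals, so its complexity is at most $dk+1$ for every $k$.

Its Rauzy induction never stops, and the intervals $J$ shrink to $0$. Choose a path $\omega$ so long that all return times are at least $n$ and all points of $J$ have the same itinerary $w$ of length $n$. Then every $\sigma_\omega(a)$ begins with $w$, and $\sigma_\omega(a)w$ is an itinerary.

Consequently, every factor of length $n$ of any concatenation of the words $\sigma_\omega(a)$ is an itinerary. Apply Lemma 3.4 to the staircases $\sigma_\omega G_{\sigma_\omega}(x)$. We obtain an exchange conjugate to $T$ with $p_R(n)\le dn+1$, and (1) gives the reverse inequality. ∎

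**Remark.** For $d\ge3$, we have not proved that *every* ergodic translation admits a *single* exchange of complexity $dn+1$. The exchange in Theorem 2.3 depends on $n$. The proof of Theorem 2.2 waits for the weights to enter a fixed simplex, which exceptional weights never do. In the plane this wait is avoided by inequality (2), which is special to three letters.
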